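\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Com}[Th]{Comparison}
\numberwithin{equation}{section}

\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\Cm}{{\mathbb C}}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Pm}{{\mathbb P}}
\newcommand{\Hm}{{\mathbb H}}
\newcommand{\Dm}{{\mathbb D}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{The Calabi volume of the space of Bergman metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
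\noindent Shiffman and Zelditch conjectured that the spaces of Bergman metrics
of a polarized manifold have finite volume for the Calabi metric.
Counterexamples were known on products with a projective space. We show that
the volume is infinite for every manifold, and we use Calamai's realization of
the Calabi metric on a sphere to find what survives of the conjecture. Modulo a
reductive automorphism group, the volume is finite exactly for
$(\Pm^n,\Ob(1))$ and for $(\Pm^1,\Ob(k))$ with $k\geq4$. On every Riemann
surface of positive genus it becomes finite once it is weighted as in
Polyakov's path integral, with central charge $c<2$.
\end{abstract}

\section{Introduction and main results}

Bergman metrics are the standard finite dimensional approximation of the space
of K\"ahler metrics. Let $M$ be a closed connected complex manifold of
dimension $n\geq1$, let $L$ be a very ample line bundle, and put
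$N=\dim H^0(M,L)$. The space of Bergman metrics is
$$
\Bb=\Bb(M,L):=\Big\{\ddb\log\sum_j|s_j|^2 \;\Big|\;
s_0,\dots,s_{N-1}\text{ is a basis of }H^0(M,L)\Big\}.
$$
By a theorem of G. Tian \cite{Tian}, the union of the spaces
$\frac1k\Bb(M,L^k)$ is dense in the K\"ahler class. F. Ferrari, S. Klevtsov and
S. Zelditch \cite{FKZ} proposed to define integrals over all K\"ahler metrics
as limits of integrals over these spaces. This requires a measure on $\Bb$.

A natural candidate is the volume form $d\Vol$ of the Calabi metric
$$
\|\dot\omega\|^2=\int_M\dot u^2\,\frac{\omega^n}{n!},
\qquad u=\log\frac{\omega^n}{\omega_*^n},
$$
where $\omega_*$ is any reference metric. On a Riemann surface, this is the
metric that formally defines the integration over the conformal factor in
Polyakov's path integral \cite{Pol}. S. Calamai \cite{Cal} proved that the
square root of the volume form identifies the space of K\"ahler metrics, with
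the Calabi metric, with a portion of a sphere in $L^2$. Thus $\Bb$ is a finite
dimensional submanifold of a sphere. B. Shiffman and S. Zelditch \cite{SZ}
conjectured that its volume is finite, so that it would carry a canonical
probability measure.

The closest earlier result is due to S. Zhou \cite{Zhou}. He showed that the
Calabi and Mabuchi volumes are infinite when $M$ is the product of a projective
manifold and a projective space. So the conjecture cannot hold for all $M$. In
those examples, however, a non compact group of automorphisms acts properly and
isometrically on $\Bb$, and this alone makes the volume infinite. Two questions
remained: whether the conjecture holds when there is no such group, for
instance on surfaces of positive genus, and whether it holds after division by
the group. Our first result answers the first one (cf.\ Theorem
\ref{teoinfinite}).

\begin{Th}\label{A}
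For every $M$ and every very ample $L$, the Calabi volume of $\Bb(M,L)$ is
infinite. So are its volumes for the Mabuchi metric and for Calabi's gradient
metric.
\end{Th}

For the second question, let $G$ be the group of automorphisms of $M$ which
preserve the isomorphism class of $L$. It is a linear algebraic group. If it is
reductive, for instance finite, then $d\Vol$ divided by a Haar measure of $G$
is a measure on $\Bb/G$. Here the answer is not always negative (cf.\ Theorems
\ref{teoquotient}, \ref{teofinite} and \ref{teolow}).

\begin{Th}\label{B}
Suppose that $G$ is reductive. Then $\Bb/G$ has finite Calabi volume if and
only if $(M,L)$ is $(\Pm^n,\Ob(1))$, or $(\Pm^1,\Ob(k))$ with $k\geq4$.
\end{Th}

For $(\Pm^n,\Ob(1))$ the quotient is a point. On the two-sphere, the theorem
provides the desired probability measure, modulo M\"obius transformations, in
every degree $k\geq 4$. To our knowledge this is the first positive result on
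the conjecture.

In Polyakov's integral the measure comes with a weight. At fixed area and
complex structure, matter of central charge $c$ and the ghosts together
contribute a constant times $(\det\Delta_\omega)^s$, where $s=(26-c)/2$ and
$\det\Delta_\omega$ is the zeta regularized determinant of the Laplacian
\cite{Pol,OPS}. This weight removes the divergence of Theorem \ref{A}
(cf.\ Theorem \ref{teopolyakov}).

\begin{Th}\label{C}
If $M$ is a Riemann surface of positive genus and $L$ is very ample, then
$$
\int_{\Bb}(\det\Delta_\omega)^s\,d\Vol(\omega)<\infty
\qquad\text{for every }s>12.
$$
For $(\Pm^1,\Ob(k))$ with $k\geq4$, the corresponding integral over $\Bb/G$ is
finite for every $s\geq0$.
\end{Th}

The condition $s>12$ means $c<2$. It includes pure gravity, and it depends
neither on the genus nor on the degree. We do not claim that the number $12$ is
optimal, and we do not study the limit of large degree.

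Calamai's square root drives both finiteness results. The square root of the
volume form is a Lipschitz function of the basis of sections. As a consequence,
Bergman metrics whose potentials are at bounded distance from each other fill a
bounded volume, however degenerate they are. Theorem \ref{C} then becomes a
counting problem. On $\Pm^1$ we need more, namely a version for volumes of the
inequality $(\sqrt f-\sqrt g)^2\leq|f-g|$. It bounds the Calabi measure by a
gas of $k$ attracting particles in hyperbolic space.

Some other ideas are borrowed. The degeneration in Section 3 is a degeneration
to initial terms, as in the theory of toric degenerations. Hyperbolic geometry
arises from concentrating densities also for the information metric on
instanton moduli spaces \cite{GM}. The balance of energy and entropy in Section
6 is in the spirit of M. Cates' heuristic on spikes of random surfaces
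\cite{Cates}, and the energy estimate there is akin to the improved
Moser-Trudinger inequality of W. Chen and C. Li \cite{CL}.

\section{The Calabi metric on the space of Bergman metrics}

In this section we fix the notation and prove the basic volume bound. From now
on $c$ and $C$ are positive constants which depend only on $(M,L)$ and may
change from line to line. We write $f\approx g$ when $cg\leq f\leq Cg$.

\begin{Def}
Given a basis $(s_j)$ of $H^0(M,L)$ and a positive definite Hermitian matrix
$P$, put
$$
B=\sum_{i,j}P_{ij}s_i\overline{s_j},\qquad\omega_B=\ddb\log B,
$$
in any local trivialization of $L$. The ratio of two such forms $B$ is a
function on $M$. The products $s_i\overline{s_j}$ are linearly independent, so
$\omega_B$ determines $P$ up to a factor. Hence $\Bb$ is the symmetric space
$SL(N,\Cm)/SU(N)$, of real dimension
$$
D:=N^2-1.
$$
A variation $\dot B$ gives $\dot\omega=\ddb h$ with $h=\dot B/B$. Its squared
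norms for the Calabi, Mabuchi and gradient metrics are
$$
\int_M(\operatorname{tr}_\omega\ddb h)^2\frac{\omega^n}{n!},\qquad
\min_{a\in\Rm}\int_M(h-a)^2\frac{\omega^n}{n!},\qquad
\int_M|\nabla h|^2_\omega\frac{\omega^n}{n!}.
$$
The symbol $\Vol$ refers to the Calabi metric. Distances and balls in $\Bb$
always refer to the invariant metric of the symmetric space.
\end{Def}

\begin{Prop}[Calamai {\cite[Theorem 1.5]{Cal}}]\label{propsphere}
For any K\"ahler metric $\omega_*$ in the class, the map
$\omega\mapsto2(\omega^n/\omega_*^n)^{1/2}$ is an isometric immersion of the
Calabi metric into a sphere of $L^2(M,\omega_*^n/n!)$.
\end{Prop}

The next lemma is classical interpolation at Fekete points.

\begin{Lem}\label{lemfekete}
Let $\omega_{B_0}\in\Bb$. There are points $z_0,\dots,z_{N-1}\in M$ and a basis
$(e_j)$ of $H^0(M,L)$ such that $e_j(z_i)=0$ for $i\neq j$, and
$|e_j|^2\leq B_0$ with equality at $z_j$. In this basis the matrix of any $B$
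has diagonal entries $P_{jj}=(B/B_0)(z_j)$. Moreover $B_0\approx\sum_j|e_j|^2$.
\end{Lem}

\begin{proof}
Choose the points so as to maximize $|\det(s_i(z_j))|^2/\prod_jB_0(z_j)$. Let
$e_j$ be the suitable multiple of the determinant, regarded as a section in the
variable $z_j$. The first two assertions follow. The matrix of $B_0$ has trace
$N$, so $B_0\leq N\sum|e_j|^2\leq N^2B_0$.
\end{proof}

\begin{Prop}\label{propcell}
For every $\omega_{B_0}\in\Bb$ and every $T\geq0$,
$$
\Vol\{\omega_B\in\Bb \mid \osc_M\log(B/B_0)\leq T\}\leq Ce^{CT},
$$
where $C$ does not depend on $B_0$.
\end{Prop}

\begin{proof}
Let $\mathbf e$ be the column of the sections $e_j$ of Lemma \ref{lemfekete},
and put $\omega_*=\ddb\log|\mathbf e|^2$. Normalize $B$ by $B(z_0)=B_0(z_0)$,
and write $B=|R\mathbf e|^2$ with $R$ upper triangular with positive diagonal.
Then $R_{00}=1$, and the other entries of $R$ give $D$ real coordinates on
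$\Bb$. On the set under consideration these entries are bounded by $e^{T/2}$,
and $|R\mathbf e|^2\geq e^{-T}|\mathbf e|^2/N$.

At a point of $M$, let $x$ and $\xi$ be the unit vectors in the directions of
$\mathbf e$ and of
$\mathbf e\wedge\partial_1\mathbf e\wedge\dots\wedge\partial_n\mathbf e$. The
usual formula for the Fubini-Study volume form gives
\begin{equation}\label{eqroot}
\Big(\frac{\omega_B^n}{\omega_*^n}\Big)^{1/2}
=\frac{|(\Lambda^{n+1}R)\,\xi|}{|Rx|^{n+1}}.
\end{equation}
The first derivatives of the right hand side with respect to $R$ are bounded by
$Ce^{CT}$, even where the numerator is small. By Proposition \ref{propsphere},
the coordinate vectors have Calabi norm at most $Ce^{CT}$. Hadamard's
inequality concludes the proof.
\end{proof}

\begin{Def}
The group $G$ is the stabilizer of $M\subset\Pm^{N-1}$ in $PGL(N,\Cm)$. It acts
properly on $\Bb$, and it preserves both the distance and the Calabi metric. If
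$G$ is reductive, it has a bi-invariant Haar measure $d\gamma$. The
\emph{Calabi volume of $\Bb/G$} is then the mass of the unique measure $\mu$
such that
\begin{equation}\label{eqquot}
\int_{\Bb}f\,d\Vol=\int_{\Bb/G}\Big(\int_Gf(\gamma x)\,d\gamma\Big)d\mu
\end{equation}
for all Borel functions $f\geq0$ (see \cite[Chapter VII, \S2]{Bou}).
\end{Def}

We shall use the following consequence of \eqref{eqquot}. If $U\subset\Bb$ is
compact and the set $\{\gamma\mid\gamma x\in U\}$ has Haar measure at most $C$
for every $x\in U$, then
\begin{equation}\label{eqlower}
\mu(GU/G)\geq\Vol(U)/C.
\end{equation}

\begin{Com}[with the invariant measure]
Proposition \ref{propcell} is false for the invariant measure of the symmetric
space as soon as $N>n+1$. Indeed $P$ can then tend to a singular matrix whose
form $B$ is still positive on $M$. The unit balls along such a path go to
infinity, while their potentials stay bounded.
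\end{Com}

\section{The Calabi volume is infinite}

In this section we find a path to infinity in $\Bb$ along which no direction
collapses. Put $r=N-n\geq1$, and define
$$
\Phi_0(\zeta,\eta)=(1,\zeta,\dots,\zeta^r,\eta_2,\dots,\eta_n),
\qquad(\zeta,\eta)\in\Cm\times\Cm^{n-1}.
$$
This map embeds $\Cm^n$ as a dense Zariski open subset of a variety
$X_0\subset\Pm^{N-1}$, the cone over the rational normal curve of degree $r$.
What matters is that $X_0$ has dimension $n$ and lies in no hyperplane.

\begin{Lem}\label{lemdeg}
For $0<\rho\leq1$ there are bases $\mathbf e^\rho$ of $H^0(M,L)$, and local
coordinates $(\zeta,\eta)$ on $M$ depending on $\rho$, with the following
properties as $\rho\to0$. In a local trivialization of $L$, the basis
$\mathbf e^\rho$ is a function of $(\zeta,\eta)$ which converges to $\Phi_0$
locally uniformly on $\Cm^n$. The Bergman metric $x_\rho$ of $\mathbf e^\rho$
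leaves every compact subset of $\Bb$.
\end{Lem}

\begin{proof}
General sections $t_2,\dots,t_n$ cut out transversally a smooth connected curve
$\Gamma\subset M$, which spans the linear space $\{t_2=\dots=t_n=0\}$. This
follows from Bertini's theorem and \cite[Proposition 18.10]{Har}. For $n=1$,
take $\Gamma=M$. So $H^0(M,L)/\langle t_2,\dots,t_n\rangle$ is a space of
sections on $\Gamma$ of dimension $r+1$. Pick $p\in\Gamma$ where its Wronskian
is not zero. We can then complete the $t_i$ to a basis with sections
$s_0,\dots,s_r$ such that $s_j|_\Gamma$ vanishes at $p$ to order exactly $j$.

The functions $z=s_1/s_0$ and $w_i=t_i/s_0$ are coordinates at $p$. After
scaling the $s_j$ we have
$$
s_j/s_0=z^j+O(|z|^{j+1})+O(|w|).
$$
Put $z=\rho\zeta$, $w=\rho^{r+1}\eta$ and
$$
\mathbf e^\rho=(s_0,\rho^{-1}s_1,\dots,\rho^{-r}s_r,
\rho^{-r-1}t_2,\dots,\rho^{-r-1}t_n).
$$
Then $\mathbf e^\rho/s_0\to\Phi_0$. The last assertion holds because the ratio
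of the first two scaling factors is unbounded.
\end{proof}

\begin{Prop}\label{propballs}
For small $\rho$, the closed unit ball about $x_\rho$ has volume at least $c$
for each of the three metrics.
\end{Prop}

\begin{proof}
In the basis $\mathbf e^\rho$ the ball is a fixed compact set of matrices $P$
with $\det P=1$. Restrict the integral which defines the metric to the unit
polydisc in $(\zeta,\eta)$. This gives a smaller quadratic form
$Q_{\rho,P}(\dot P)$. Since $[\Phi_0]$ is an immersion, $Q_{\rho,P}$ converges,
uniformly in $P$, to the form $Q_{0,P}$ defined in the same way by $\Phi_0$. It
is enough to show that $Q_{0,P}$ is positive definite.

Suppose $Q_{0,P}(\dot P)=0$. Let $\omega$ be the Fubini-Study form of
$\Pm^{N-1}$ defined by $P$, and let
$$
h=\frac{\sum\dot P_{ij}Z_i\overline{Z_j}}{\sum P_{ij}Z_i\overline{Z_j}}
\in C^\infty(\Pm^{N-1}).
$$
In all three cases $\ddb h\wedge\omega^{n-1}$ vanishes on an open subset of
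$X_0$. By real analyticity it vanishes on the whole image of $\Cm^n$. The
current of integration on $X_0$ is closed, so
$$
\int_{X_0}i\partial h\wedge\overline\partial h\wedge\omega^{n-1}
=-\int_{X_0}h\,\ddb h\wedge\omega^{n-1}=0.
$$
Thus $h$ is constant on $X_0$. The components of $\Phi_0$ are distinct
monomials, so $\dot P$ is a multiple of $P$. As it is tangent to
$\{\det P=1\}$, it is zero.
\end{proof}

Since $x_\rho$ goes to infinity, infinitely many of these balls are disjoint.
This proves Theorem \ref{A}, which we record.

\begin{Th}\label{teoinfinite}
The space $\Bb$ has infinite volume for the Calabi, Mabuchi and gradient
metrics.
\end{Th}

\begin{Th}\label{teoquotient}
Suppose that $G$ is reductive and that $(M,L)$ is neither $(\Pm^n,\Ob(1))$ nor
$(\Pm^1,\Ob(k))$. Then $\Bb/G$ has infinite Calabi volume.
\end{Th}

\begin{proof}
Let $x_*\in\Bb$ be fixed by a maximal compact subgroup of $G$. By the Cartan
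decomposition, the orbit $Y=Gx_*$ is a closed, connected, totally geodesic
submanifold of the symmetric space. The latter has non positive curvature, so
the nearest point projection onto $Y$ is $1$-Lipschitz. It is also
$G$-equivariant.

Let $K$ be the compact set of the elements of $G$ which move $x_*$ by at most
$2$. Suppose that $x$ and $\gamma x$ lie in the same unit ball, and that $x$
projects to $\gamma_0x_*$. Then $\gamma\in\gamma_0K\gamma_0^{-1}$, a set with
the same Haar measure as $K$. By \eqref{eqlower} and Proposition
\ref{propballs}, the image in $\Bb/G$ of the unit ball about $x_\rho$ has
measure at least $c$. If $\dist(x_\rho,Y)$ is unbounded, infinitely many of
these images are disjoint and we are done.

Suppose instead that it is bounded. Let $M_\rho\subset\Pm^{N-1}$ be the image
of $M$ under $\mathbf e^\rho$. Composing an embedding with an automorphism does
not change its image. Hence $M_\rho=T_\rho(M_1)$ with $T_\rho$ in a compact
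subset of $PGL(N,\Cm)$. If $T$ is a limit point as $\rho\to0$, then Lemma
\ref{lemdeg} gives $X_0\subset T(M_1)$. Both varieties are irreducible of
dimension $n$, so they are equal and $X_0$ is smooth. But for $n\geq2$ and
$r\geq2$ the cone $X_0$ is singular along its vertex. So $r=1$ or $n=1$, and
these are the two excluded cases.
\end{proof}

For $(\Pm^n,\Ob(1))$ the group $G$ is transitive on $\Bb$, so $\mu$ is a finite
point mass. To prove Theorem \ref{B} it remains to treat $(\Pm^1,\Ob(k))$ with
$k\geq2$.

\section{The two-sphere in degree at least four}

In this section and in the next one $(M,L)=(\Pm^1,\Ob(k))$, so that $N=k+1$ and
$G=PSL(2,\Cm)$. We attach to each Bergman metric $k$ points of hyperbolic
space, and we bound the volume of the set of metrics with given points.

\begin{Def}
Let $\Hm$ be the hyperbolic $3$-space of positive Hermitian forms $q$ on
$\Cm^2$ with determinant $1$. Its distance is $d(q,q')=\log\max(q/q')$. In an
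affine coordinate $z$,
$$
q(z,1)=\frac{|z-p|^2+\rho^2}{\rho},\qquad
2\cosh d(q,q')=\frac{|p-p'|^2+\rho^2+\rho'^2}{\rho\rho'},
$$
with $p\in\Cm$ and $\rho>0$. For $\mathbf q=(q_1,\dots,q_k)\in\Hm^k$ and
$\Lambda\geq1$, put
$$
\Omega_\Lambda(\mathbf q):=\Big\{\omega_B\in\Bb \;\Big|\;
\Lambda^{-1}\leq\frac{B}{q_1\cdots q_k}\leq\Lambda\Big\}.
$$
\end{Def}

Given distinct points $p_1,\dots,p_k\in\Cm$ and numbers $\rho_a>0$, we write
$$
t=\prod_{a=1}^k(z-p_a),\qquad x_0=1,\qquad x_a=\frac{\rho_a}{z-p_a}.
$$
The polynomials $tx_0,\dots,tx_k$ are a basis of $H^0(\Pm^1,\Ob(k))$.

\begin{Lem}\label{lemfactor}
There is $\Lambda_0=\Lambda_0(k)$ such that the sets
$\Omega_{\Lambda_0}(\mathbf q)$ cover $\Bb$.
\end{Lem}

\begin{proof}
Apply Lemma \ref{lemfekete} to $B$, and choose the coordinate so that
$z_0=\infty$. With $p_a=z_a$ and suitable $\rho_a$ we get, after scaling $B$,
$$
B\approx|t|^2\Big(1+\sum_{a=1}^k|x_a|^2\Big).
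$$
Suppose that $\rho_1$ is the largest of the $\rho_a$, and put
$m=(1+|x_1|^2)^{-1/2}$. Then
$$
1+\sum_{a\geq1}|x_a|^2=(1+|x_1|^2)\Big(1+\sum_{a\geq2}m^2|x_a|^2\Big).
$$
The function $m$ is $\rho_1^{-1}$-Lipschitz, so
$|m-m(p_a)|\,|x_a|\leq\rho_a/\rho_1\leq1$. Hence the last factor is comparable
to $1+\sum_{a\geq2}m(p_a)^2|x_a|^2$. This has the original form, with one pole
less. By induction, $B\approx\prod_a(|z-p_a|^2+\rho_a'^2)$ for some
$\rho_a'>0$.
\end{proof}

\begin{Prop}\label{propgas}
For all $\mathbf q\in\Hm^k$, with $C$ depending only on $k$ and $\Lambda$,
$$
\Vol\,\Omega_\Lambda(\mathbf q)\leq
C\,(1+\diam\mathbf q)^{D/2}\exp\Big(-\sum_{a<b}d(q_a,q_b)\Big).
$$
\end{Prop}

\begin{proof}
In this proof the constants may depend on $\Lambda$.

\emph{Step 1: coordinates.} Write $q_a=(p_a,\rho_a)$. Take the indices in order
of increasing $\rho_a$, and move each $p_a$ by at most $\rho_a$ so that it is
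at distance at least $\rho_a/k$ from the previous ones. This is possible by
comparison of areas. Each $q_a$ moves by at most $1$, which only affects the
constants. So we may assume $|p_a-p_b|\geq\max(\rho_a,\rho_b)/k$. Then
\begin{equation}\label{eqtau}
\tau_{ab}:=\frac{\rho_a\rho_b}{|p_a-p_b|^2}\leq Ce^{-d(q_a,q_b)}.
\end{equation}
At any point at most one of the $|x_a|$ exceeds $2k$. Therefore
$$
\prod_{a\geq1}(1+|x_a|^2)\approx|x|^2,\qquad x=(x_0,\dots,x_k).
$$
Write $B=|t|^2\beta_P$, with $\beta_P=\sum P_{ij}x_i\overline{x_j}$ and
$P_{00}=1$. The other entries of $P$ are linear coordinates in $\Rm^D$. Let
$\Omega\subset\Rm^D$ correspond to $\Omega_\Lambda(\mathbf q)$. For
$P\in\Omega$ we have $\beta_P\approx|x|^2$. Letting $z\to p_a$, we see that
$\Omega$ lies in a fixed compact convex set
$$
K=\{P\geq0\mid P_{00}=1,\ P_{aa}\leq C\},
$$
which contains the identity matrix $I$.

\emph{Step 2: from square roots to densities.} Let $f_P$ be the density of
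$\omega_B$ with respect to the Lebesgue measure of $\Cm$. Let
$\partial_1,\dots,\partial_D$ be constant vector fields on $\Rm^D$ with
determinant $1$. We claim that
\begin{equation}\label{eqhell}
\Vol(\Omega)^2\leq C\prod_{i=1}^D\int_\Cm\,\sup_{P\in\Omega}|\partial_if_P|.
\end{equation}
By Proposition \ref{propsphere}, $d\Vol=J\,dP$, where $J^2$ is the Gram
determinant of the functions $\partial_i(2\sqrt{f_P})$ in $L^2(\Cm)$. For
$\mathbf z=(z_1,\dots,z_D)\in\Cm^D$ put
$\Theta(P,\mathbf z)=\det(\partial_if_P(z_j))$. The Cauchy-Binet formula gives
$$
J(P)^2=\frac1{D!}\int_{\Cm^D}
\frac{\Theta(P,\mathbf z)^2}{\prod_jf_P(z_j)}\,d\mathbf z.
$$
Let $\lambda(P)$ be the least eigenvalue of $P$. We have
$\lambda\geq\epsilon$ on $(1-\epsilon)K+\epsilon I$, so the set
$\{\lambda<\epsilon\}\cap K$ has measure $O(\epsilon)$. Thus $\lambda^{-1/2}$
is integrable on $K$. By the Cauchy-Schwarz inequality,
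\begin{equation}\label{eqcs}
\Vol(\Omega)^2\leq C\int_\Omega\lambda^{1/2}J^2\,dP
\leq C\int_{\Cm^D}\sup_\Omega|\Theta|\,
\Big(\int_\Omega\frac{\lambda^{1/2}\,|\Theta|}{\prod_jf_P(z_j)}\,dP\Big)
d\mathbf z.
\end{equation}

We show that the inner integral is bounded. Fix $\mathbf z$ away from the
poles, and put $y_j(P)=f_P(z_j)/f_I(z_j)$. By \eqref{eqroot} and
$\beta_P\approx|x|^2$, we have $c\lambda^2\leq y_j\leq C$ on $\Omega$. Hence
$\lambda^{1/2}\leq C\prod_jy_j^{1/(4D)}$, and the inner integral is at most
$$
C\int_\Omega\Big|\det\frac{\partial y}{\partial P}\Big|
\prod_jy_j^{\frac1{4D}-1}\,dP.
$$
Now $f_P$ is a constant times
$(\beta_P\,\partial_z\partial_{\bar z}\beta_P-|\partial_z\beta_P|^2)/\beta_P^2$,
and $\beta_P$ is affine in the coordinates. So prescribing $y$ amounts to $D$
quadratic equations, and by B\'ezout's theorem they have at most $2^D$ non
degenerate solutions. By the area formula, the last integral is at most
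$$
2^D\int_{[0,C]^D}\prod_jy_j^{\frac1{4D}-1}\,dy\leq C.
$$
Expanding the determinant in $\sup_\Omega|\Theta|$, we obtain \eqref{eqhell}
from \eqref{eqcs}.

\emph{Step 3: from densities to potentials.} Consider a constant vector field
whose variation satisfies $|\dot\beta|\leq\tau|x|^2$. We claim that
\begin{equation}\label{eqbern}
\int_\Cm\,\sup_{P\in\Omega}|\dot f_P|\leq C\tau\,(1+\diam\mathbf q).
\end{equation}
The form $\dot\omega=\ddb(\dot B/B)$ does not depend on coordinates, so we may
use coordinates on $\Cm^2$ in which $q_1(v)=|v|^2$. Put $d_a=d(q_1,q_a)$ and
$\delta_a=(e^{-d_a}q_a/q_1)^{1/2}$. Take a point of $\Pm^1$. After a unitary
change of coordinates it is $z=0$. Let $\delta=\min_a\delta_a(0)$.

The functions $(e^{-d_a}q_a(z,1))^{1/2}$ are $1$-Lipschitz. So on the disc
$|z|\leq\delta/2$ we have $B\approx B(0)$ and $|\dot B|\leq C\tau B(0)$. Both
$B$ and $\dot B$ are polynomials in $z,\bar z$ of degree at most $2k$. Rescale
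the disc to unit size and use the equivalence of norms on such polynomials.
This gives $|\partial_z\partial_{\bar z}(\dot B/B)|\leq C\tau\delta^{-2}$ at
$0$. Hence, on all of $\Pm^1$ and for every $P\in\Omega$,
$$
|\dot\omega|\leq C\tau\sum_a\delta_a^{-2}\,\ddb\log q_1.
$$
The claim follows, because
$$
\frac1{2\pi}\int_{\Pm^1}\delta_a^{-2}\,\ddb\log q_1
=\int_0^1\frac{du}{u+e^{-2d_a}(1-u)}\leq1+2d_a.
$$

\emph{Step 4: the thin directions.} The variations $\dot\beta$ along the
coordinate vectors are, up to constant factors, the functions $|x_a|^2$ and the
real and imaginary parts of $x_a$ and of $x_a\overline{x_b}$, where
$1\leq a\leq k$ and $a<b\leq k$. Consider
$$
F_{ab}=\big(x_a-x_a(p_b)\big)\,\overline{\big(x_b-x_b(p_a)\big)}.
$$
Since
$$
|x_a-x_a(p_b)|=\frac{\rho_a\,|z-p_b|}{|p_a-p_b|\,|z-p_a|},
$$
the modulus of $F_{ab}$ is constant and equal to $\tau_{ab}$. The function
$F_{ab}-F_{ab}(\infty)$ differs from $x_a\overline{x_b}$ by a linear
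combination of $x_a$ and $\overline{x_b}$. So we may use it in place of
$x_a\overline{x_b}$ without changing the determinant of the basis.

In the new basis, each pair $a<b$ gives two vectors to which \eqref{eqbern}
applies with $\tau=C\tau_{ab}$. It applies to the other $3k$ vectors with
$\tau=C$. Then \eqref{eqhell} yields
$$
\Vol(\Omega)^2\leq C(1+\diam\mathbf q)^D\prod_{a<b}\tau_{ab}^2,
$$
and we conclude by \eqref{eqtau}.
\end{proof}

The convolution estimate in the next proof is a standard case of the
Kunze-Stein phenomenon.

\begin{Lem}\label{lemgas}
Fix $q_1\in\Hm$. If $k\geq4$, then
$$
\int_{\Hm^{k-1}}(1+\diam\mathbf q)^{D/2}
\exp\Big(-\sum_{a<b}d(q_a,q_b)\Big)\,dq_2\cdots dq_k<\infty.
$$
\end{Lem}

\begin{proof}
For a cyclic ordering $\pi$ of the $k$ points, let $l_\pi$ be the length of the
corresponding closed polygon. The mean of $l_\pi$ over all $\pi$ is
$\frac2{k-1}\sum_{a<b}d(q_a,q_b)$, and $\frac{k-1}2\geq\frac32$. Lowering
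$\frac32$ to $\frac54$ absorbs the polynomial factor. By convexity of the
exponential, the integrand is at most $C\sum_\pi e^{-\frac54l_\pi}$.

Let $S$ be the operator on $\Hm$ with kernel $e^{-\frac54d(q,q')}$, and let
$\phi=e^{-\frac54d(q_1,\cdot)}$. The integral of $e^{-\frac54l_\pi}$ equals
$\langle\phi,S^{k-2}\phi\rangle$. Spheres of radius $r$ have area
$4\pi\sinh^2r$, so $\phi\in L^2(\Hm)$. It remains to see that $S$ is bounded on
$L^2(\Hm)$.

Fix $v\in\Cm^2\setminus\{0\}$ and put $\chi(q)=1/q(v)$. The mean of $\chi$ on
the sphere of radius $r$ about $q$ is
$$
\chi(q)\int_0^1\frac{du}{e^ru+e^{-r}(1-u)}=\frac r{\sinh r}\,\chi(q).
$$
Hence $S\chi=C\chi$ with $C=4\pi\int_0^\infty e^{-5r/4}\,r\sinh r\,dr<\infty$.
The kernel is symmetric and $\chi>0$, so Schur's test applies.
\end{proof}

\begin{Th}\label{teofinite}
For $(\Pm^1,\Ob(k))$ with $k\geq4$, the Calabi volume of $\Bb/G$ is finite.
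\end{Th}

\begin{proof}
Fix $o\in\Hm$ and put $\Lambda=e^k\Lambda_0$. For $x\in\Bb$, let $f(x)$ be the
measure of the set of the $(q_2,\dots,q_k)\in\Hm^{k-1}$ such that
$x\in\Omega_\Lambda(o,q_2,\dots,q_k)$. By Fubini's theorem, Proposition
\ref{propgas} and Lemma \ref{lemgas}, we have $\int f\,d\Vol<\infty$.

By Lemma \ref{lemfactor}, any $x$ lies in some $\Omega_{\Lambda_0}(\mathbf q)$.
Then $\gamma x\in\Omega_\Lambda(\mathbf q')$ whenever
$d(\gamma q_a,q_a')\leq1$ for all $a$. So $f(\gamma x)\geq c$ whenever
$d(\gamma q_1,o)\leq1$. The Haar measure of the set of these $\gamma$ is
positive and does not depend on $q_1$. Thus
$\int_Gf(\gamma x)\,d\gamma\geq c$, and \eqref{eqquot} shows that $\mu$ is
finite.
\end{proof}

\begin{Com}[with the Mabuchi metric]
The Mabuchi norm is at most $C\sup|\dot B/B|$. With the basis of Step 4,
Hadamard's inequality bounds the Mabuchi volume of $\Omega_\Lambda(\mathbf q)$
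by $C\exp(-2\sum_{a<b}d(q_a,q_b))$. The argument above then shows that $\Bb/G$
has finite Mabuchi volume for all $k\geq3$. For the Calabi metric the square
root halves the exponent. The next section shows that this loss is real.
\end{Com}

\section{The two-sphere in degrees two and three}

In this section we complete the proof of Theorem \ref{B}. The divergence comes
from metrics made of $k$ round bubbles attached to a very small central sphere.

Fix small disjoint closed discs $\Dm_0,\Dm_1,\dots,\Dm_k\subset\Cm$. For
$\rho>0$, let $U_\rho\subset\Bb$ be the set of the metrics with
$$
B=|t|^2\Big(1+\rho^2\sum_{a,b=1}^k
\frac{A_{ab}}{(z-p_a)\overline{(z-p_b)}}\Big),
$$
where $p_a\in\Dm_a$ and $A$ is a Hermitian matrix with $\|A-I\|\leq\frac12$.
The coefficient of $\bar z^k$ in $B$ is $t(z)$, so the metric determines
$(p,A)$. There are $2k+k^2=D$ real parameters.

\begin{Lem}\label{lemlow}
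For small $\rho$ we have $\Vol(U_\rho)\geq c\rho^{k(k-3)}$.
\end{Lem}

\begin{proof}
We estimate the Calabi norm $\|v\|$ of a tangent vector at $(p^0,A)$. Put
$p=p^0+\rho\eta$, so that $v=(\dot\eta,\dot A)$, and let
$|v|=|\dot\eta|+|\dot A|$.

Near $p_a^0$ put $z=p_a^0+\rho\zeta$ with $|\zeta|\leq1$. There the metric is
$$
\ddb\log\big(|\zeta-\eta_a|^2+A_{aa}+\rho E\big),
$$
where $E$ is smooth in all the variables, up to $\rho=0$. At $\rho=0$ this is a
round metric with centre $\eta_a$ and scale $\sqrt{A_{aa}}$. Its density is
positive and has injective differential in $(\eta_a,A_{aa})$. By compactness,
\begin{equation}\label{eqbubble}
|\dot\eta|+\sum_a|\dot A_{aa}|\leq C\|v\|+C\rho|v|.
\end{equation}

On $\Dm_0$ the density divided by $\rho^2$ is also smooth up to $\rho=0$. Its
value at $\rho=0$ is a constant times
$\sum A_{ab}(z-p_a^0)^{-2}\overline{(z-p_b^0)^{-2}}$. This function is
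positive, and it depends linearly and injectively on $A$. Taking square roots,
as in Proposition \ref{propsphere}, we get
\begin{equation}\label{eqcentre}
\rho|\dot A|\leq C\|v\|+C\rho^2|v|.
\end{equation}

For small $\rho$, \eqref{eqcentre} gives $\rho|v|\leq C\|v\|+C\rho|\dot\eta|$.
Inserting this in \eqref{eqbubble}, we obtain
$$
\rho^{-1}|\dot p|+\sum_a|\dot A_{aa}|+\rho\sum_{a<b}|\dot A_{ab}|\leq C\|v\|.
$$
So in the coordinates $(p,A)$ the density of $d\Vol$ is at least
$c\rho^{-2k}\rho^{k(k-1)}$.
\end{proof}

\begin{Th}\label{teolow}
For $(\Pm^1,\Ob(k))$ with $k=2$ or $k=3$, the Calabi volume of $\Bb/G$ is
infinite.
\end{Th}

\begin{proof}
Let $x\in U_\rho$. The form $B$ has bounded coefficients and satisfies
$B\geq c\rho^2(1+|z|^2)^k$. If $B=|Z|^2$ with $Z$ holomorphic, then
$\partial_z\partial_{\bar z}\log B\leq|Z'|^2/|Z|^2$. Applying this in the two
standard charts, we see that the density of $x$ with respect to the round
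metric is at most $C\rho^{-2}$. By the previous proof, it is at least
$c\rho^{-2}$ at each $p_a$.

Suppose that $\gamma\in SL(2,\Cm)$ pushes $x$ forward to an element of
$U_{\rho'}$. Let $v_a\in\Cm^2$ be a unit vector over $p_a$. The spherical
derivative of $\gamma$ at $p_a$ is $|\gamma v_a|^{-2}$. Comparing densities at
$\gamma(p_a)$, we get $\rho^{-2}|\gamma v_a|^4\leq C\rho'^{-2}$. The vectors
$v_1,v_2$ are uniformly independent, so
$$
1\leq\|\gamma\|^2\leq C\rho/\rho'.
$$
With $\rho'=\rho$, this confines $\gamma$ to a fixed compact set. By
\eqref{eqlower} and Lemma \ref{lemlow}, the image of $U_\rho$ in $\Bb/G$ has
measure at least $c\rho^{k(k-3)}\geq c$. The same inequality shows that the
images of $U_\rho$ and $U_{\rho'}$ are disjoint when $\rho/\rho'$ is small. A
sequence of values of $\rho$ which decreases fast enough gives the result.
\end{proof}

\section{The Polyakov integral}

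In this section we prove Theorem \ref{C}. On the two-sphere, the determinant is
$G$-invariant and, at fixed area, it is largest for the round metric
\cite{Ono,OPS}. So that case follows from Theorem \ref{teofinite}.

From now on $M$ is a Riemann surface of positive genus. Let $\omega_0$ be the
conformal metric of constant curvature $K_0\leq0$ which has the same area as
the Bergman metrics. Distances, discs $\Dm(z,r)$, gradients and circle means
refer to $\omega_0$. Write $\omega=e^\sigma\omega_0$ for $\omega\in\Bb$.
Polyakov's formula \cite{Pol,OPS} reads
$$
\log\frac{\det\Delta_\omega}{\det\Delta_{\omega_0}}
=-\frac1{48\pi}\int_M\big(|\nabla\sigma|^2+4K_0\sigma\big)\,\omega_0.
$$
By Jensen's inequality $\int\sigma\,\omega_0\leq0$. Hence
\begin{equation}\label{eqpol}
\det\Delta_\omega\leq C\exp\Big(-\frac1{48\pi}\|\nabla\sigma\|_{L^2}^2\Big).
\end{equation}

\begin{Def}
The \emph{scale function} of $\omega$ is
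$$
\delta(z):=\min_{w\in M}\big(\dist(z,w)+e^{-\sigma(w)/2}\big).
$$
It is $1$-Lipschitz and $e^\sigma\leq\delta^{-2}$. Since $\max\sigma\geq0$, it
is bounded by $R_1:=1+\diam M$. A point $w$ is a \emph{peak} if
$\delta(w)=e^{-\sigma(w)/2}$. Every point at which the minimum above is
attained is a peak.
\end{Def}

Fix $\epsilon\leq\frac14$ such that $2\epsilon R_1$ is less than the
injectivity radius. The curvature of a complex curve in $\Pm^{N-1}$ is bounded
above by the holomorphic sectional curvature of $\Pm^{N-1}$. So
$\operatorname{div}\nabla\sigma\geq-C(1+e^\sigma)$. If $w$ is a peak, the right
hand side is at least $-C\delta(w)^{-2}$ on $\Dm(w,\epsilon\delta(w))$. It
follows that
\begin{equation}\label{eqpeak}
\text{the mean of $\sigma$ on $\partial\Dm(w,r)$ is at least }
-2\log\delta(w)-C\qquad\text{for }r\leq\epsilon\delta(w).
\end{equation}
In particular, by Jensen's inequality, $\Dm(w,\epsilon\delta(w))$ has
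$\omega$-area at least $c$.

\begin{Lem}\label{lempeaks}
There are peaks $w_1,\dots,w_\nu$, with $\nu\leq C$, such that the numbers
$\rho_i=\delta(w_i)$ are non decreasing, $\dist(w_i,w_j)\geq\rho_i$ for $j<i$,
and
$$
\delta(z)\leq\min_i\big(\dist(z,w_i)+\rho_i\big)\leq2\delta(z).
$$
\end{Lem}

\begin{proof}
Choose $w_i$ so as to minimize $\delta$ on the compact set of the peaks $w$
such that $\dist(w,w_j)\geq\delta(w)$ for all $j<i$. Stop when this set is
empty. The discs $\Dm(w_i,\epsilon\rho_i)$ are disjoint and have $\omega$-area
at least $c$, so $\nu\leq C$.

For any peak $w$, let $j$ be the first index with $\dist(w,w_j)<\delta(w)$.
Then $w$ was a candidate at step $j$, so $\rho_j\leq\delta(w)$. Applying this
to a peak at which $\delta(z)$ is attained gives the second inequality. The
first one holds by definition of $\delta$.
\end{proof}

For $i\geq2$ put $R_i=\min_{j<i}\dist(w_i,w_j)$. Define
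$$
\ell_i=\log(R_i/\rho_i)\geq0,\qquad\ell=\sum_{i=1}^\nu\ell_i.
$$
One may think of $\ell$ as the total conformal length of the necks of $\omega$.
Note that $\rho_i\geq\rho_1\geq e^{-\ell}$.

\begin{Lem}\label{lemenergy}
We have $\det\Delta_\omega\leq Ce^{-\ell/6}$.
\end{Lem}

\begin{proof}
The area of $\omega$ is fixed. By the theorems of Fubini and Jensen, there is a
radius $R_i'\in[\epsilon R_i,2\epsilon R_i]$ such that the mean of $\sigma$ on
$\partial\Dm(w_i,R_i')$ is at most $-2\log R_i+C$.

Let $\psi_i\geq0$ be the continuous radial function about $w_i$ which is
constant on $\Dm(w_i,\epsilon\rho_i)$, zero outside $\Dm(w_i,R_i')$, and
harmonic with flux $2\pi$ in between. For every Lipschitz function $f$,
$$
\langle\nabla f,\nabla\psi_i\rangle_{L^2}
=2\pi\,\big(\text{mean of $f$ on the inner circle}
-\text{mean on the outer circle}\big).
$$
Taking $f=\psi_i$, and then $f=\sigma$ together with \eqref{eqpeak}, we get
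$$
\|\nabla\psi_i\|^2\leq2\pi\ell_i+C,\qquad
\langle\nabla\sigma,\nabla\psi_i\rangle\geq4\pi\ell_i-C.
$$
For $j<i$, the disc $\Dm(w_i,R_i')$ is at distance at least $R_i/2$ from $w_j$.
So $|\nabla\psi_j|\leq C/R_i$ on it, and
$|\langle\nabla\psi_j,\nabla\psi_i\rangle|\leq C$. With $\psi=\sum\psi_i$ we
obtain
$$
\|\nabla\sigma\|^2\geq4\langle\nabla\sigma,\nabla\psi\rangle-4\|\nabla\psi\|^2
\geq8\pi\ell-C.
$$
The lemma follows from \eqref{eqpol}.
\end{proof}

\begin{Lem}\label{lementropy}
For $T\geq1$, the metrics with $\ell\leq T$ are contained in a set of Calabi
volume at most $CT^Ce^{2T}$.
\end{Lem}

\begin{proof}
For each integer $a$ fix a maximal $e^{-a}$-separated set $Z_a\subset M$. The
\emph{type} of $\omega$ consists of $\nu$, the integers
$a_i=\lfloor-\log\rho_i\rfloor$ and $\lfloor\ell_i\rfloor$, and points
$w_i'\in Z_{a_i}$ at distance at most $e^{-a_i}$ from the $w_i$. The integers
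can be chosen in at most $CT^C$ ways. For $i\geq2$, the point $w_i'$ is within
$CR_i$ of one of the previous points $w_j'$. So, once the integers and the
previous points are given, there are at most $Ce^{2\lfloor\ell_i\rfloor}$
choices for $w_i'$. The same bound holds for $i=1$. Hence there are at most
$CT^Ce^{2T}$ types. It is enough to cover the metrics of one type by a set of
volume at most $CT^C$.

Fix a type and put $\delta'(z)=\min_i(\dist(z,w_i')+e^{-a_i})$. By Lemma
\ref{lempeaks}, $\delta\approx\delta'$ for every metric of this type. Take a
maximal family of disjoint discs $\Dm(z_m,\delta'(z_m)/10)$. Since $\delta'$ is
$1$-Lipschitz, the discs $\Dm(z_m,\delta'(z_m)/2)$ cover $M$. Their number is
at most $C\int\delta'^{-2}\omega_0\leq CT$.

Use a Hermitian metric on $L$ with curvature $\omega_0$ to regard $B$ as a
function on $M$. Then $\omega=\omega_0+\ddb\varphi$ with $\varphi=\log B$, and
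Green's formula gives
$$
|\nabla\varphi|(z)\leq C+C\int_M\frac{\omega(w)}{\dist(z,w)}
\leq\frac C{\delta(z)}.
$$
In the last step we used $e^\sigma\leq4\delta(z)^{-2}$ on
$\Dm(z,\delta(z)/2)$, and the area bound elsewhere. So $\varphi$ oscillates by
at most $C$ on each disc of the cover. As $M$ is connected,
$\osc_M\varphi\leq CT$.

The equations $B(z_m)=e^jB(z_1)$, with $j$ an integer and $|j|\leq CT$, are
linear in the matrix $P$. They define at most $CT^2$ hyperplanes in
$\Rm^{N^2}$, and the arrangement of these hyperplanes has at most $CT^{2N^2}$
faces. Suppose that $B$ and $\tilde B$ have the given type and lie in the same
face. Then $\varphi(z_m)-\varphi(z_1)$ and
$\tilde\varphi(z_m)-\tilde\varphi(z_1)$ differ by at most $1$ for every $m$.
Therefore $\osc_M\log(B/\tilde B)\leq C$. By Proposition \ref{propcell}, each
face contributes a volume at most $C$.
\end{proof}

\begin{Th}\label{teopolyakov}
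On a Riemann surface of positive genus we have, for $T\geq1$,
$$
\Vol\{\omega\in\Bb\mid\det\Delta_\omega\geq e^{-T}\}\leq CT^Ce^{12T}.
$$
In particular $(\det\Delta_\omega)^s$ is integrable on $\Bb$ for every $s>12$.
\end{Th}

\begin{proof}
By Lemma \ref{lemenergy}, the metrics in this set have $\ell\leq6T+C$. So the
bound follows from Lemma \ref{lementropy}. The determinant is bounded above by
\eqref{eqpol}. Hence the integral is at most
$C\sum_{j\geq1}j^Ce^{(12-s)j}$, which is finite for $s>12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou}
N. Bourbaki, \textsl{Integration II, Chapters 7--9}, Springer, 2004.

\bibitem{Cal}
S. Calamai, \textsl{The Calabi's metric for the space of K\"ahler metrics},
arXiv:1004.5482.

\bibitem{Cates}
M.E. Cates, \textsl{The Liouville field theory of random surfaces: when is the
bosonic string a branched polymer?}, Europhys. Lett. {\bf 7} (1988), 719--724.

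\bibitem{CL}
W. Chen and C. Li, \textsl{Prescribing Gaussian curvatures on surfaces with
conical singularities}, J. Geom. Anal. {\bf 1} (1991), 359--372.

\bibitem{FKZ}
F. Ferrari, S. Klevtsov and S. Zelditch, \textsl{Random K\"ahler metrics},
Nuclear Phys. B {\bf 869} (2013), 89--110.

\bibitem{GM}
D. Groisser and M.K. Murray, \textsl{Instantons and the information metric},
Ann. Global Anal. Geom. {\bf 15} (1997), 519--537.

\bibitem{Har}
J. Harris, \textsl{Algebraic Geometry. A First Course}, Graduate Texts in
Mathematics {\bf 133}, Springer, 1992.

\bibitem{Ono}
E. Onofri, \textsl{On the positivity of the effective action in a theory of
random surfaces}, Comm. Math. Phys. {\bf 86} (1982), 321--326.

\bibitem{OPS}
B. Osgood, R. Phillips and P. Sarnak, \textsl{Extremals of determinants of
Laplacians}, J. Funct. Anal. {\bf 80} (1988), 148--211.

\bibitem{Pol}
A.M. Polyakov, \textsl{Quantum geometry of bosonic strings}, Phys. Lett. B
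{\bf 103} (1981), 207--210.

\bibitem{SZ}
B. Shiffman and S. Zelditch, \textsl{Stochastic K\"ahler geometry: from random
zeros to random metrics}, arXiv:2303.11559.

\bibitem{Tian}
G. Tian, \textsl{On a set of polarized K\"ahler metrics on algebraic
manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem{Zhou}
S. Zhou, \textsl{On the $L^2$ volume of Bergman spaces}, arXiv:2404.12840.

\end{thebibliography}
\end{document}
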